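\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notat}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\KM}{\mathcal K^M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
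\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{A criterion for the restriction isomorphism\\ for zero-cycles in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koll\'ar and L\"uders proved that relative zero-cycles on a smooth projective scheme over a henselian discrete valuation ring are determined by their restriction to the special fiber when that fiber is separably rationally connected. We show that this conclusion holds over all extensions of the base if and only if the generic fiber is geometrically $\CH_0$-trivial and the special fiber has no global differential forms of positive degree. Under these conditions we compute the higher Chow groups of relative zero-cycles from the special fiber and the base, integrally and without the Gersten conjecture. We also give a negative answer to a question of L\"uders on surjectivity in higher degrees.
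\end{abstract}
\tableofcontents

\section{Introduction}

Let $A$ be an excellent henselian discrete valuation ring with fraction field $K$ and residue field $k$. Let $X$ be a smooth projective scheme over $S=\Spec A$ with geometrically connected fibers of dimension $d\geq1$. We ask when a relative zero-cycle on $X$ is determined, up to rational equivalence, by its restriction to $X_k$. The answer involves two properties of a smooth projective variety $Y$ over a field $F$. We call $Y$ \emph{geometrically $\CH_0$-trivial} if $\deg:\CH_0(Y_\Omega)\to\Z$ is bijective for every algebraically closed field $\Omega\supset F$. We say that $Y$ \emph{has no forms} if $H^0(Y,\Omega^q_{Y/F})=0$ for all $q>0$.

For higher zero-cycles the base itself contributes to the kernel of restriction. The map to consider is therefore
$$\kappa_j(X):\CH^{d+j}(X,j)\longrightarrow \CH^{d+j}(X_k,j)\times_{K^M_j(k)}\CH^j(A,j),$$
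given by restriction and push-forward. Note that $\kappa_0(X)$ is the restriction map $\CH^d(X)\to\CH^d(X_k)$. An \emph{extension} of $A$ is an injective local homomorphism to an excellent henselian discrete valuation ring $A'$.

\begin{theorem}[Thms. \ref{sufficient} and \ref{necessary}]\label{main}
The maps $\kappa_j(X)$ are surjective for all $j\geq0$.
\begin{enumerate}
\item The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\kappa_0(X_{A'})$ is an isomorphism for every extension $A'$ of $A$.
\item[(b)] $\kappa_j(X_{A'})$ is an isomorphism for every extension $A'$ of $A$ and every $j\geq0$.
\item[(c)] $X_K$ is geometrically $\CH_0$-trivial and $X_k$ has no forms.
\end{itemize}
\item If $\ch(k)>0$, the following conditions are equivalent.
\begin{itemize}
\item[(a$'$)] $\ker\kappa_0(X_{A'})$ is divisible for every extension $A'$ of $A$.
\item[(b$'$)] $\ker\kappa_j(X_{A'})$ is divisible for every extension $A'$ of $A$ and every $j\geq0$.
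\item[(c$'$)] $X_k$ has no forms.
\end{itemize}
\end{enumerate}
\end{theorem}

There is no assumption on the characteristic or the ramification of $A$, and $k$ may be imperfect. Condition (c) holds if $X_k$ is separably rationally connected \cite[IV.3.8, IV.3.11]{Ko96}. It also holds for many varieties which are not uniruled (Example \ref{examples}).

\begin{corollary}[Cor. \ref{consequences}]\label{introcor}
Assume (c). Then $\CH_0(X_k)\cong\CH^d(X)\cong\CH_0(X_K)$, and for all $j\geq 0$ restriction is an isomorphism
$$\CH^{d+j}(X,j)_0\xrightarrow{\ \cong\ }\CH^{d+j}(X_k,j)_0,$$
where the index $0$ denotes the kernel of push-forward to the base.
\end{corollary}

For separably rationally connected $X_k$, the isomorphism $\CH_0(X_K)\cong\CH_0(X_k)$ is due to Koll\'ar \cite{Ko04} when $k$ is perfect, and the bijectivity of $\kappa_0$ is due to L\"uders \cite[Thm. 1.1(i)]{Lu22}. Both proofs deform rational curves. For $j>0$, L\"uders computes $\CH^{d+j}(X,j)$ assuming in addition two Gersten conjectures, a rational point on $X_k$, and $\CH_0(X_{k'})=\Z$ for all finite $k'/k$ \cite[Thm. 1.1(iii)]{Lu22}. In that case both degree zero groups in Corollary \ref{introcor} vanish. So Theorem \ref{main} goes further already for separably rationally connected fibers.

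With finite coefficients invertible in $k$, restriction is bijective for every $X$ by work of Saito--Sato \cite{SS10}, Bloch \cite[App.]{EW16}, Kerz--Esnault--Wittenberg \cite{KEW16} and L\"uders \cite{Lu17}. The main difficulty is thus at the residue characteristic $p$. That differential forms should govern this part is suggested by the conjecture on thickened special fibers in \cite[Sec. 10]{KEW16} and by the results of Bright and Newton \cite{BN} on the evaluation of Brauer classes. Divisibility results for products of curves over $p$-adic fields are proved in \cite{GH}.

Our method also treats the next degree. The case $j=0$ of part (i) below is \cite[Thm. 1.3]{Lu22} when $X_k$ is separably rationally connected. Part (ii) answers \cite[Question 5.1]{Lu22} in the negative.

\begin{theorem}[Thms. \ref{nextdegree} and \ref{counterexample}]\
\begin{enumerate}
\item Assume (c). Then for all $j\geq0$ the maps $\CH^{d+j}(X,j+1)\to\CH^{d+j}(X_k,j+1)$ and $\CH^j(A,j+1)\to\CH^j(k,j+1)$ have isomorphic cokernels. They are surjective if $j\leq1$ or if $A$ contains a field.
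\item There is a family $X$ of rational threefolds for which $\CH^3(X,2)\to\CH^3(X_k,2)$ is not surjective.
\end{enumerate}
\end{theorem}

The article is organised as follows. In Section \ref{sec:relative} we prove that higher zero-cycles which are trivialised on the special fiber lift along every \'etale morphism whose image meets that fiber. This reduces Theorem \ref{main} to a statement about ordinary zero-cycles over the strict henselisation of $X$ at the generic point of $X_k$. The key to that statement is the following.

\begin{theorem}[Thm. \ref{strict}]
If $A$ is strictly henselian and $\ch(k)=p>0$, then $\CH_0(X_K)/p$ is a quotient of $H^d_{\text{\'et}}(X,\KM_d/p)$.
\end{theorem}

It is proved in Section \ref{sec:strict} by fibering $X$ in curves and applying a trace map constructed in Section \ref{sec:curves}. When $X_k$ has no forms, we bound the cohomology group by coherent duality. Section \ref{sec:main} contains the proof of Theorem \ref{main}, and Section \ref{sec:higher} treats the higher degrees.

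\begin{notat}
We keep $A,K,k,S,X,d$ as above and fix a uniformiser $\pi$. \'Etale morphisms are separated and of finite type. A finite $S$-scheme is \emph{transversal} if it is the spectrum of a discrete valuation ring with uniformiser $\pi$. Every closed point of $X$ lies on a transversal closed subscheme, obtained by lifting regular parameters.
\end{notat}

\section{Higher zero-cycles relative to the special fiber}\label{sec:relative}

\subsection{The relative groups}

We use the categories $\DM(-)$ of modules over Spitzweck's motivic cohomology spectrum, with their six operations \cite{Sp}. For $Y$ smooth over a field or a discrete valuation ring one has $H^{2m-n}(Y,\Z(m))=\CH^m(Y,n)$. (For a ring of equal characteristic this follows from the case of fields by purity and localisation \cite[Thm. 1.7]{Le01}.) We need the following facts.
\begin{itemize}
\item[(M1)] For a field $F$, the group $H^n(F,\Z(m))$ is zero for $n>m$ and is $K^M_m(F)$ for $n=m$, with residue maps given by tame symbols. If $\ch(F)=p>0$, it is $p$-divisible for $n\ne m$ \cite[Thm. 8.3]{GL}.
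\item[(M2)] On a smooth scheme over a field or a discrete valuation ring, the Zariski complex $\Z(m)$ lies in degrees $\leq m$, and the cone of $\Z(m)\to R\epsilon_*\Z(m)_{\text{\'et}}$ lies in degrees $\geq m+2$. For invertible $\ell$ one has $\Z/\ell(m)=\tau_{\leq m}R\epsilon_*\mu_\ell^{\otimes m}$ \cite[Thm. 1.2, Cor. 4.4]{Ge04}.
\item[(M3)] A quasi-projective morphism $f$ of regular schemes, of relative dimension $r$, has a fundamental class $\one(r)[2r]\to f^!\one$, compatible with Tor-independent base change \cite{DJK}. It is an isomorphism for schemes over a field \cite[App. C]{DFJK} and for the closed point of a discrete valuation ring \cite[Sec. 7]{Sp}.
\end{itemize}
Write $i$ and $u$ for the inclusions of special and generic fibers. By (M3),
\begin{equation}\label{nearby}
(1,\{\pi\}):\ \one\oplus\one(-1)[-1]\xrightarrow{\ \cong\ }i^*u_*\one\quad\text{in }\DM(k).
\end{equation}
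For a semilocal Dedekind domain $O$ with fraction field $F$ and residue fields $k_a$ we obtain an exact sequence
\begin{multline}\label{dedekind}
\bigoplus_a H^{j-1}(k_a,\Z(j))\oplus H^{j-2}(k_a,\Z(j-1))\to H^j(O,u_!\Z(j))\\
\to K^M_j(F)\to\bigoplus_a K^M_j(k_a)\oplus K^M_{j-1}(k_a).
\end{multline}
The kernel of the $a$-th component of the last map is the group $U^1K^M_j(F)$ generated by symbols with an entry that is a principal unit at $a$ \cite[Prop. 7.1.7]{GS}. If $O$ is local or $j\geq1$, the last map is surjective by approximation, and so $H^n(O,u_!\Z(j))=0$ for $n>j$.

\begin{definition}
Fix $j\geq0$ and let $\J=u_!\one(j)[j]\in\DM(S)$. For $f:Y\to S$ separated and of finite type put
$$T_j(Y)=\Hom(\one,f_!f^!\J),\qquad P_j(A)=T_j(S)=H^j(A,u_!\Z(j)).$$
\end{definition}

The functor $T_j$ is covariant. For $Y$ proper and $Z\subset Y$ closed there is an exact sequence
\begin{equation}\label{loc}
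H^{-1}(Y\setminus Z,f^!\J)\to T_j(Z)\to T_j(Y)\to H^0(Y\setminus Z,f^!\J).
\end{equation}
For $M\in\DM(K)$ put $\Theta(M)=\Hom(\one,u_!M(j)[j])$. Then $T_j(Y)=\Theta(M(Y_K))$ for smooth $Y$. In particular, correspondences between generic fibers act on these groups. Also $\Theta(M(\Spec K'))=P_j(A')$ if $K'/K$ is finite with valuation ring $A'$.

For our scheme $X$ we have $T_j(X)=H^{2d+j}(X,X_k;\Z(d+j))$. Let $Q_j(X)$ be the cokernel of $\CH^{d+j}(X,j+1)\to\CH^{d+j}(X_k,j+1)$. There is an exact sequence
\begin{equation}\label{fourterm}
0\to Q_j(X)\to T_j(X)\to\CH^{d+j}(X,j)\to\CH^{d+j}(X_k,j)\to0,
\end{equation}
which maps to the analogous sequence for $S$. For exactness on the right, note that the last group is generated by symbols at closed points, and these lift to transversal subschemes.

If $Y$ is flat and quasi-projective of relative dimension $r$ and $Y_K$ is regular, adjunction gives
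$$\varphi:\ u_!\one(r+j)[2r+j]\cong u_!u^*f^!\J\longrightarrow f^!\J .$$

\begin{lemma}\label{purity}
If $\OO_{Y,y}$ is a discrete valuation ring with uniformiser $\pi$, then $\varphi$ is an isomorphism over $\Spec\OO_{Y,y}$.
\end{lemma}
\begin{proof}
Near $y$, the map $\varphi$ is the value at $\J$ of the transformation $f^*(-)(r)[2r]\to f^!(-)$ defined by the fundamental class. Use the triangle $i_*i^!\J\to\J\to u_*u^*\J$. By \eqref{nearby}, $i^!\J$ is a sum of Tate objects, so the transformation is invertible on the first term by purity over $k$. It is invertible on the third term by purity over $K$, because \eqref{nearby} for $A$ and for $\OO_{Y,y}$ shows that $f^*u_*\one=u_*\one$ over $\Spec\OO_{Y,y}$.
\end{proof}

\subsection{Calculations for the base}

\begin{lemma}\label{base}
\begin{enumerate}
\item If $B/A$ is finite \'etale and Galois with group $\Gamma$, the norm induces an isomorphism $P_j(B)_\Gamma\cong P_j(A)$.
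\item The group $Q_j(S)$ is divisible. It is zero if $A$ contains a field.
\end{enumerate}
\end{lemma}
\begin{proof}
For a prime $\ell\neq\ch(k)$, the rings $A$ and $k$ have the same motivic cohomology modulo $\ell$ by (M2). Hence $P_j(A)$ is uniquely $\ell$-divisible.

(i) The cokernel of the norm is killed by $|\Gamma|$. To see that it vanishes, it remains to show that it is $p$-divisible if $\ch(k)=p>0$. By \eqref{dedekind} and (M1), $P_j(A)$ is an extension of $U^1K^M_j(K)$ by a $p$-divisible group. The norm is surjective on $U^1K_j^M$ by the projection formula, since it is surjective on principal units. This proves surjectivity.

For injectivity we adapt Voevodsky's proof of Hilbert 90 for Milnor K-theory \cite{Vo03}. Suppose that $\Gamma=\langle\sigma\rangle$ is cyclic and let $g:\Spec B\to S$. The complex
$$\one\to g_*\one\xrightarrow{\sigma-1}g_*\one\to\one,$$
placed in degrees $0$ to $3$, defines an object $L\in\DM(S)$, as the mapping spaces between its terms are discrete. It vanishes over $B$, so the \'etale sheafification of $R\Gamma(-,L(j))$ is zero. By (M2), both $R\Gamma(A,L(j))$ and $R\Gamma(k,L(j))$ therefore lie in degrees $\geq j+3$. Thus the relative group $H^{j+2}(A,k;L(j))$ is zero. The relative cohomology of each term of $L(j)$ lies in degrees $\leq j$. So the hypercohomology spectral sequence shows that this group surjects onto the homology of
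$$P_j(B)\xrightarrow{\sigma-1}P_j(B)\to P_j(A).$$
This settles the cyclic case, and by induction the case of groups of prime power order. In general, let $t\in P_j(B)$ have norm zero and let $\Gamma'$ be a Sylow subgroup. Then $\sum_{\sigma\in\Gamma'\backslash\Gamma}\sigma t$ has norm zero in $P_j(B^{\Gamma'})$. Hence $[\Gamma:\Gamma']t=0$ in $P_j(B)_\Gamma$. These indices have no common factor.

(ii) If $A$ contains a field, then $k$ is a filtered colimit of smooth algebras over the prime field, and their maps to $k$ lift to $A$. So $Q_j(S)=0$. Now let $\ch(k)=p>0$. The group $Q_j(S)$ is a quotient of $H^{j-1}(k,\Z(j))$, hence $p$-divisible. For $\ell\ne p$ it has no $\ell$-torsion, being a subgroup of $P_j(A)$. It therefore suffices to show $H^{j-1}(k,\Z(j))\otimes\Q_\ell/\Z_\ell=0$, which is a well-known weight argument. By continuity we may replace $k$ by a smooth $\F_p$-variety $U$. By (M2) the group in question is then a divisible subgroup of $H^{j-1}_{\text{\'et}}(U,\Q_\ell/\Z_\ell(j))$. The latter is finite, because $H^n(U_{\overline\F_p},\Q_\ell)$ has weights $\leq2n<2j$ for $n<j$ \cite{De80}.
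\end{proof}

\subsection{A moving lemma}

\begin{proposition}\label{moving}
Let $\rho:V\to X$ be \'etale with $V_k\neq\emptyset$. Then $T_j(V)\to T_j(X)$ is surjective.
\end{proposition}
\begin{proof}
Let $Z$ be a finite $S$-scheme with a map to $X$. Call $c\in T_j(Z)$ \emph{good} if its image in $T_j(X)$ comes from $T_j(V)$. By \eqref{loc} there is an exact sequence
$$T_j(Z_k)\to T_j(Z)\to\bigoplus_{z\in Z_K}K^M_j(K(z)).$$
We call the coordinates of the image of $c$ its \emph{generic components}.

\emph{Step 1: a supply of curves.} Let $Z\subset X$ be closed and finite over $S$, with a single closed point $x$. Suppose that $f_1,\dots,f_{d-1}\in\OO_{X,x}$ vanish on $Z$ and that $\pi,f_1,\dots,f_{d-1}$ is part of a regular system of parameters. Choose successively hypersurfaces of large degree with local equations congruent to the $f_a$ modulo $\mathfrak m_xI_Z$. We can require that each one contains no positive-dimensional component of the intersection of the previous ones with $X_k$ or with $X_k\setminus\rho(V)$. Let $D$ be the normalisation of the component through $x$ of their intersection. Then $D$ is flat and projective of relative dimension one and contains $Z$. Its special fiber is regular at $x$, and every component of $D_k$ meets the preimage of $\rho(V)$.

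\emph{Step 2: classes coming from points.} Let $K'/K$ be finite and $z\in X(K')$. We claim that the image of $z_*:P_j(A')\to T_j(X)$ comes from $T_j(V)$. If $z$ reduces into $\rho(V)$, it lifts to $V(B')$ for some finite \'etale Galois $B'/A'$, and Lemma \ref{base}(i) applies. In general, $z_*$ depends only on the class of $z$ in
$$\CH_0(X_{K'})=\Hom(M(\Spec K'),M(X_K)).$$
Apply Step 1 to the section of $X_{A'}$ given by $z$, and move this Cartier divisor on $D$. This writes $[z]$ as a combination of closed points $z'$ reducing into $\rho(V)$. The morphism defined by $[z']$ factors through $M(z')$, and the claim follows.

We deduce the following for local $Z$.
\begin{itemize}
\item[($*$)] A class $c\in T_j(Z)$ is good if its generic components lie in $U^1K^M_j$, except possibly at one point whose closure is transversal.
\end{itemize}
Indeed, components in $U^1$ can be removed by subtracting images of the groups $P_j(A')$ under $\varphi$. What remains comes from a transversal subscheme, or from the closed point, whose image in $X$ lies on a transversal subscheme. For transversal $\Spec A'$ we have $T_j(\Spec A')=P_j(A')$ by Lemma \ref{purity}.

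\emph{Step 3: every class in $T_j(X)$ comes from a finite $S$-scheme.} Suppose that it comes from a reduced closed subscheme $W$, and let $w$ be a generic point of $W$, of dimension $r$ in its fiber. By (M3) and \eqref{nearby}, the stalk of $H^0(f^!\J)$ at $w$ is
$$H^{2r+j}(w,\Z(r+j))\quad\text{or}\quad H^{2r+j-1}(w,\Z(r+j))\oplus H^{2r+j-2}(w,\Z(r+j-1)),$$
according as $w\in X_K$ or $w\in X_k$. These vanish for $r\geq1$ and $r\geq2$ respectively. By \eqref{loc} we may thus assume that $W$ is the union of a finite $S$-scheme and some curves in $X_k$.

Let $w$ be the generic point of one of these curves. Lifting regular parameters of $\OO_{X_k,w}$, taking the closure and normalising, we get a relative curve $D\to X$ such that $\OO_{D,w}$ has uniformiser $\pi$. By \eqref{dedekind} and Lemma \ref{purity}, some $\xi\in K^M_{j+1}(K(D))$ has as boundary at $w$ the stalk of our class, and lies in $U^1$ at the other generic points of $D_k$. It extends to a class in $H^{j+1}(D^0,u_!\Z(j+1))$ on an open set $D^0$ containing those other points. The boundary of its image under $\varphi$ is a class in $T_j(D\setminus D^0)$ which dies in $T_j(X)$. Subtracting it removes $w$ from the support and creates no new vertical curve.

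\emph{Step 4: comparing two branches.} Let $Z_1,Z_2\subset X$ be regular, finite and flat over $S$, with the same unique closed point $x$, and let $Z_2$ be transversal. Write $Z_1\succ Z_2$ if for each $\xi\in K^M_j(K(Z_1))$ there is a good class, supported on a finite subscheme with only closed point $x$, whose generic components are $\xi$ at $Z_1$, some element at $Z_2$, and zero elsewhere. This relation is transitive. We show that it always holds.

Suppose first that $Z_1\neq Z_2$ and that Step 1 applies to $Z_1\cup Z_2$, giving a curve $D$. Let $t$ be an equation of $Z_2$ in $\OO_{D,x}$. One of $\pi,t$ is a uniformiser of $Z_1$. So we may assume that $\xi$ is the restriction of a symbol $\{b_1,\dots,b_j\}$ with $b_a\in\OO_{D,x}[1/\pi t]^\times$. For a suitable $e$, the Cartier divisor $\lambda=Z_1-eZ_2$ restricts to zero on $D_k$.

Call a closed point of $D_k$ \emph{split} if it lifts to $V\times_XD$ with the same residue field. Every component of $D_k$ has infinitely many split points. For finite $k$ this follows from Chebotarev's theorem. For infinite $k$, generate a component of the \'etale cover, over a dense open set, by one nonconstant function, and take the points where its value lies in $k$.

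Choose an ample relative Cartier divisor $H$ on $D$, with $H_k$ supported at split points other than $x$, such that $H^1(D_k,\OO(H))=0$. The section $1$ of $\OO(H)|_{D_k}=\OO(H-\lambda)|_{D_k}$ lifts to a section $h$ of $\OO(H-\lambda)$. Thus
$$\operatorname{div}(h)=\lambda+H'-H,\qquad H'_k=H_k,\qquad h=1\text{ on }D_k\setminus(H_k\cup\{x\}).$$
The symbol $\{h,b_1,\dots,b_j\}$ lies in $U^1$ at all generic points of $D_k$. As in Step 3, its boundary is a class on a finite subscheme of $D$ which dies in $T_j(X)$. Its generic components are the tame symbols. Write this class as a sum $\sum c_y$ over closed points $y$. For $y\in H_k$, the support of $c_y$ is henselian and lifts to $V$, so $c_y$ is good. For the other $y\neq x$, the class $c_y$ is good by ($*$), since $h$ is a principal unit at $y$. Therefore $c_x$ is good. Its generic components are $\pm\xi$ at $Z_1$ and zero outside $Z_1\cup Z_2$. So $Z_1\succ Z_2$.

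In general, the ideal of the regular scheme $Z_1$ contains $f_1,\dots,f_{d-1}$ as in Step 1. Completing them to a regular system $\pi,f_1,\dots,f_d$ gives a transversal $Z_2'=V(f_1,\dots,f_d)$ with $Z_1\succ Z_2'$. We can write $Z_2=V(f_1',\dots,f_d')$ with $f_a'\equiv f_a$ modulo $\pi$. Changing one equation at a time (compare \cite[Sec. 4]{KEW16}) gives $Z_2'\succ Z_2$.

\emph{Step 5.} Let $Z\subset X$ be finite with unique closed point $x$, and let $c\in T_j(Z)$. Fix a transversal $Z_0$ through $x$. For $z\in Z_K$, use Bloch's device \cite[App.]{EW16} of embedding the normalisation $Z_1$ of $\overline{\{z\}}$ in $X\times\PP^n$. Choose a transversal $Z_2\subset Z_0\times\PP^n$ through the closed point of $Z_1$. Apply Step 4 to $V\times\PP^n\to X\times\PP^n$ and push forward. This moves the component of $c$ at $z$ to $Z_0$, at the cost of a good class. After doing so for all $z$, we conclude by ($*$).
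\end{proof}

\section{Families of relative dimension 1}\label{sec:curves}

In this section $A$ is strictly henselian and $\ch(k)=p>0$. The letter $R$ denotes a strictly henselian extension of $A$, with fraction field $F$, and $Y$ denotes a projective $A$-scheme. Cohomology is \'etale cohomology, $\Lambda=\Z/p$, and $\nu$ is the cokernel of $p:\Gm\to\Gm$ on the small \'etale site. A \emph{relative curve} is a flat quasi-projective morphism whose nonempty fibers have pure dimension one.

\subsection{Cohomology classes and multisections}

\begin{lemma}\label{cd}
Let $O$ be an excellent strictly henselian local ring of residue characteristic $p$. Let $D$ be a projective $O$-scheme whose closed fiber has dimension $\leq e$.
\begin{enumerate}
\item On sheaves of $\Lambda$-modules, $H^n(D,-)=0$ for $n>e$. Hence $H^e(D,-)$ is right exact.
\item If $e=1$, then $\Pic(D)/p\cong H^1(D,\nu)$.
\end{enumerate}
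\end{lemma}
\begin{proof}
Part (i) follows from proper base change and \cite[X, Cor. 5.2]{SGA4}. Applying (i) to the kernel of $p:\Gm\to\Gm$, we get an exact sequence
$$0\to\Pic(D)/p\to H^1(D,\nu)\to H^2(D,\Gm)[p].$$
The last group vanishes by Artin's argument; see \cite[Sec. 1]{COP}. Namely, its elements are classes of Azumaya algebras by Gabber's theorem \cite{dJ}. Such an algebra splits on the closed fiber \cite[Cor. 5.8]{Gr68}. The splitting module deforms, since coherent $H^2$ vanishes, and one concludes by the existence theorem and Artin--Popescu approximation.
\end{proof}

\begin{definition}
A \emph{multisection} of $Y$ over an $A$-scheme $T$ is a finite flat $T$-scheme $Z$ with an $A$-morphism to $Y$. For $T=\Spec R$ it defines a cycle $[Z]\in Z_0(Y_F)$. Let $G(Y/R)$ be the quotient of $Z_0(Y_F)/p$ by the cycles $[Z_0]-[Z_\infty]$, where $Z$ runs through the multisections over $\PP^1_R$.
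\end{definition}

The group $G(Y/R)$ is generated by multisections and surjects onto $\CH_0(Y_F)/p$. It is covariant in $Y$ and $R$, and has external products and transfers for finite extensions of $R$. These satisfy the projection formula. All this is clear on the level of cycles.

On a normal projective relative curve $D$ over $R$, linearly equivalent effective relative Cartier divisors $Z,Z'$ have the same class in $G(D/R)$. Indeed, after adding a very ample divisor to both, we find a member $Z''$ of their linear system disjoint from them. The pencils spanned by $Z,Z''$ and by $Z',Z''$ are finite flat maps $D\to\PP^1_R$. So we have a homomorphism $\Pic(D)\to G(D/R)$.

For a projective $R$-scheme $P$, a line bundle $\mathcal L$ on $P$ and a one-cycle $\zeta$ on $P_F$, define $\mathcal L\cdot\zeta\in G(P/R)$ by applying this homomorphism on the normalised closures of the components of $\zeta$. Representing $\mathcal L$ by general divisors gives the usual formulas
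\begin{equation}\label{projection}
g_*(g^*\mathcal L\cdot\zeta)=\mathcal L\cdot g_*\zeta,\qquad \OO(Z)\cdot[D_F]=[Z],\qquad g_*(\mathcal L\cdot[D'_F])=N_g(\mathcal L)\cdot[D_F].
\end{equation}
In the second, $D$ is any projective relative curve. In the third, $g:D'\to D$ is a finite map of normal ones.

Let $W$ be a relative curve over $R$ and $y:W\to Y$ a morphism. Choose a projective relative curve $\overline W$ containing $W$ as a dense open set, to which $y$ extends. Define
$$y_*:H^1_c(W,\nu)\to H^1(\overline W,\nu)=\Pic(\overline W)/p\xrightarrow{\ \cdot[\overline W_F]\ }G(\overline W/R)\to G(Y/R).$$
By \eqref{projection} this is independent of $\overline W$. For \'etale $\rho:W'\to W$ we have
\begin{equation}\label{etalepush}
y_*\rho_!=(y\rho)_*.
\end{equation}
To see this, pass to normalised components, and compactify $W'$ by the normalisation of $\overline W$ in its function fields. The norm on units then extends the adjunction map $\rho_!\nu\to\nu$, and the third formula of \eqref{projection} applies.

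\subsection{Variation in families}

\begin{lemma}\label{contraction}
Let $O$ be as in Lemma \ref{cd}, with closed point $s$. Let $\overline W$ be projective over $O$ with $\dim\overline W_s\leq1$, and let $W\subset\overline W$ be an open relative curve. Then some open neighbourhood $W^0\subset W$ of $W_s$ is open in a projective $O$-scheme $W'$ with $W'_s\setminus W_s$ finite. If $\overline W$ is normal, $W'$ can be taken normal.
\end{lemma}
\begin{proof}
This is the contraction argument of \cite[6.7]{BLR}. Since $O$ is henselian, lifting local nonzerodivisors gives a Cartier divisor $H\subset W$ which is finite flat over $O$ and meets every component of $W_s$. The maps $H^1(\overline W,\OO((n-1)H))\to H^1(\overline W,\OO(nH))$ are surjections of finite $O$-modules, hence bijective for large $n$. So $\OO(nH)$ has a section which vanishes nowhere on $H$. Together with $1$ it defines a map $\overline W\to\PP^1_O$. This map is quasi-finite along $W_s$ and contracts the components of $\overline W_s$ which miss $W$. Take for $W'$ its Stein factorisation and use Zariski's main theorem.
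\end{proof}

\begin{lemma}\label{spreading}
Let $T$ be an excellent $A$-scheme and $\overline W\to T$ a projective morphism with fibers of dimension $\leq1$. Let $o:W\hookrightarrow\overline W$ be an open relative curve, $y:W\to Y$ a morphism and $\alpha\in H^1(\overline W,o_!\nu)$. Then every point of $T_k$ has an \'etale neighbourhood $U$ with multisections $Z^+,Z^-$ of $Y$ over $U$ such that
$$y_*(\alpha_v)=[Z^+_v]-[Z^-_v]\in G(Y/R)$$
for all $R$ and all $v\in U(R)$.
\end{lemma}
\begin{proof}
Work first over the strict henselisation $O$ at the given point, and take $W^0\subset W'$ from Lemma \ref{contraction}. By proper base change, $\alpha$ comes from a class $\alpha^0\in H^1_c(W^0,\nu)$. By Lemma \ref{cd}, the image of $\alpha^0$ in $H^1(W',\nu)$ is the class of a line bundle. Write it as $\OO(Z^+-Z^-)$, with very ample divisors $Z^\pm$ avoiding $W'_s\setminus W_s$ and the associated points of $W_s$. Then $Z^\pm$ lie in $W^0$ and are finite flat over $O$. All these data and identities descend to an \'etale neighbourhood $U$. For $v\in U(R)$, compute $y_*(\alpha^0_v)$ on a compactification of $W^0_v$ which maps to $W'_v$. The assertion follows from \eqref{projection} and \eqref{etalepush}.
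\end{proof}

\begin{lemma}\label{line}
Let $\rho:U\to\PP^1_R$ be \'etale and surjective, and let $Z^\pm$ be multisections of $Y$ over $U$. Suppose that $[Z_v^+]-[Z_v^-]\in G(Y/R)$, for $v\in U(R)$, depends only on $\rho(v)$. Then it is independent of $v$.
\end{lemma}
\begin{proof}
We may shrink $U$ around its closed fiber $U_s$. By Lemma \ref{contraction} we may then assume that $U$ is open and dense in a normal projective relative curve $D$, possibly disconnected, with $U_s$ dense in $D_s$. The fiber $D_s$ is geometrically reduced, so $\Pic_{D/R}$ is a smooth algebraic space \cite[8.3/1, 8.4/2]{BLR}. Pulling back line bundles to compactifications of $Z^\pm$ gives a homomorphism $\Pic(D)\to G(Y/R)$ sending $\OO(v)$ to $[Z_v^+]-[Z_v^-]$. It kills the subgroup $\Gamma$ generated by the images of the $R$-points under
$$\delta:U\times_{\PP^1}U\to\Pic_{D/R},\qquad(v,v')\mapsto\OO(v-v').$$

The images of the tangent maps of $\delta_s$ at rational points span $H^1(D_s,\OO)$. Indeed, a linear form vanishing on them is a section $\omega$ of the dualising sheaf whose two pull-backs to $U_s\times_{\PP^1}U_s$ agree. Then $\omega|_{U_s}$ descends to a regular one-form on $\PP^1$, so $\omega=0$.

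Hence a sum of finitely many copies of $\delta$ is smooth at some point of the closed fiber. As $R$ is strictly henselian, $\Gamma$ contains all $R$-points reducing into some nonempty open subset of $\Pic_{D_s}$. Taking differences, it contains all line bundles of degree zero on each component of $D_s$. Finally, any two components of $U_s$ meet sections $v,v'$ with $\rho(v)=\rho(v')$. So $\Gamma$ contains $\OO(v_1-v_2)$ for all $v_1,v_2\in U(R)$.
\end{proof}

\subsection{A trace map}

To apply Lemma \ref{line} we need to represent units modulo $p$ by points of a \emph{proper} scheme. We use an ordinary elliptic curve; the underlying relation with $\Gm$ is familiar from the study of Somekawa K-groups \cite{RS}.

Let $E'/A$ be an elliptic curve with ordinary special fiber. Then $\mu_p\subset E'$. Put $E=E'/\mu_p$ and $\widetilde E=(E'\times\Gm)/\mu_p$. There are smooth surjective homomorphisms
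$$E\longleftarrow\widetilde E\longrightarrow\Gm/\mu_p=\Gm$$
with kernels $\Gm$ and $E'$. They define an epimorphism of \'etale sheaves $\theta:E\to\nu$. Since the dual isogeny $E\to E'$ is \'etale, $\theta$ induces $E(R)/p\cong R^\times/p$. We obtain a homomorphism
$$\iota:R^\times/p\to G(E/R),\qquad\theta(e)\mapsto[e]-[0].$$
It commutes with extension of $R$. It also commutes with transfers, because homomorphisms of smooth commutative group schemes commute with norms. If $b,1-b\in R^\times$, then
\begin{equation}\label{steinberg}
\iota(b)\times\iota(1-b)=0\quad\text{in }G(E\times E/R).
\end{equation}
This is clear if $b$ is a $p$-th power. Otherwise $1-b$ is the norm of the unit $1-b^{1/p}$ of $F(b^{1/p})$, and one applies the projection formula.

Let $B$ be a flat projective $A$-scheme with integral special fiber. Let $\eta$ be the generic point of $B_k$ and $R_B$ the strict henselisation of $\OO_{B,\eta}$. The Galois module $G(Y/R_B)$ defines a sheaf $\eta_*G(Y/R_B)$ on $B$. Let
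$$\G_B(Y)\subset\eta_*G(Y/R_B)$$
be the subsheaf generated by the multisections of $Y$ over \'etale $B$-schemes. For $V\to B$ \'etale, a morphism $y:V\to Y$ induces a map of sheaves $[y]\times\iota:\nu_V\to\G_B(Y\times E)|_V$.

\begin{proposition}\label{trace}
Let $f:B\to B'$ be a projective relative curve between two such schemes, and put $R=R_{B'}$ and $C=B\times_{B'}\Spec R$. There is a morphism
$$\tr:R^1f_*\G_B(Y\times E)\to\G_{B'}(Y)$$
with the following property at the generic stalk. For $V\to C$ \'etale and $y:V\to Y$, the composite
$$H^1_c(V,\nu)\xrightarrow{[y]\times\iota}H^1(C,\G_B(Y\times E))\xrightarrow{\tr}G(Y/R)$$
equals $y_*$.
\end{proposition}
\begin{proof}
Write $\G=\G_B(Y\times E)$.

\emph{Step 1: a pairing.} Let $V\to C$ be \'etale, let $(g,y,e):W\to V\times Y\times E$ be a multisection over $V$, and let $\chi\in H^1_c(V,\Lambda)$. Put
$$\langle\chi,W\rangle=y_*(g^*\chi\cup\theta(e))\in G(Y/R).$$
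This has three properties.
\begin{itemize}
\item[(1)] $\langle\rho_!\chi',W\rangle=\langle\chi',W\times_VV'\rangle$ for \'etale $\rho:V'\to V$. This follows from \eqref{etalepush}.
\item[(2)] It depends only, and additively, on the cycle defined by $W$ on $(V\times Y\times E)_F$. This follows from \eqref{projection}, as $g^*\chi\cup\theta(e)$ is pulled back from the image of $W$.
\item[(3)] $\langle\chi,W_0\rangle=\langle\chi,W_\infty\rangle$ for every multisection $W$ over $V\times\PP^1$.
\end{itemize}
For (3), embed $W$ as an open set in a finite $C\times\PP^1$-scheme. Apply Lemma \ref{spreading} with $T=\PP^1_R$ and $\alpha=g^*\chi\cup\theta(e)$. We get an \'etale cover $\rho:U\to\PP^1_R$ and multisections $Z^\pm$ with $[Z_v^+]-[Z_v^-]=\langle\chi,W_{\rho(v)}\rangle$. By Lemma \ref{line} this element is constant.

\emph{Step 2: the generic stalk.} Let $\mathcal P=\bigoplus_{(V,W)}\rho_{V!}\Lambda$, the sum over all \'etale $\rho_V:V\to C$ and multisections $W$ over $V$. It surjects onto $\G|_C$, with kernel $\mathcal N$, say. The pairings define a map $H^1(C,\mathcal P)\to G(Y/R)$.

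Consider the sections of $\mathcal P$ over \'etale schemes $V'$ of the form $\sum n_a(V'\to V_a)$ for which the cycle $\sum n_a[W_a\times_{V_a}V']$ is, modulo $p$, a sum of differences as in (3). They generate a subsheaf $\mathcal N'\subset\mathcal N$. By Lemma \ref{cd}(i), $H^1(C,\mathcal N')$ is generated by the corresponding groups $H^1_c(V',\Lambda)$. By (1)--(3) our map kills it.

The strict henselisation of $C$ at any generic point of its closed fiber is isomorphic to $R_B$. By the definition of $G(Y\times E/R_B)$ and a limit argument, $\mathcal N/\mathcal N'$ vanishes at these points. By proper base change $H^1(C,\mathcal N/\mathcal N')=0$. So our map kills $H^1(C,\mathcal N)$, and by right exactness it descends to
$$\tr:H^1(C,\G)\to G(Y/R).$$
The stated formula holds by construction on classes $\chi\cup\theta(e)$. The \'etale push-forwards of such classes generate $H^1_c(V,\nu)$, again by right exactness, so it holds in general.

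\emph{Step 3: the other stalks.} The map just constructed is Galois equivariant. So it defines a morphism $R^1f_*\G\to\eta'_*G(Y/R)$, where $\eta'$ is the generic point of $B'_k$. We must show that the image lies in $\G_{B'}(Y)$. Let $O$ be the strict henselisation of $B'$ at a point of $B'_k$. The stalk $H^1(B_O,\G)$ is generated by classes given by pairs $(\chi,W)$ as in Step 1, now over $O$. The scheme $W$ is open in a finite $B_O$-scheme. Lemma \ref{spreading} gives multisections $Z^\pm$ over $O$ such that, for every $B'$-homomorphism $O\to R$, the trace of the class is $[Z^+_R]-[Z^-_R]$. This is the required statement.
\end{proof}

\section{The strictly henselian case}\label{sec:strict}

In this section $A$ is strictly henselian, and $\KM_d$ is the \'etale sheaf of Milnor K-groups.

\begin{theorem}\label{strict}
\begin{enumerate}
\item If $\ch(k)=p>0$, there is a surjection $H^d(X,\KM_d/p)\to\CH_0(X_K)/p$.
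\item If $\ch(k)=0$ or if $X_k$ has no forms, then $\CH_0(X_K)_0$ is divisible.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{sections}
The group $\CH_0(X_K)$ is generated by the sections of $X/S$ which reduce into a given dense open subset of $X_k$.
\end{lemma}
\begin{proof}
Embed the normalised closure $Z$ of a closed point of $X_K$ in $X\times\PP^n$. Let $D$ be a relative curve cut out by general hypersurfaces of large degree containing $Z$. Since $Z$ is regular, it is a Cartier divisor on $D$. By Bertini's theorem, $D_k$ is smooth outside $Z_k$, and each of its components meets the preimage of the given open set. Now $Z$ is linearly equivalent to a difference of general very ample divisors. These are \'etale over $S$, hence sums of sections of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}(i)]
Put $L_0=S$. Let $L_e\to L_{e-1}$ be the pull-back of the $\PP^1$-bundle over $\PP^{e-1}_A$ obtained by blowing up a section of $\PP^e_A$. Thus $L_e\to\PP^e_A$ is birational on both fibers. Choose a finite flat map $X\to\PP^d_A$ which is generically \'etale on $X_k$. Put $B_d=X\times_{\PP^d}L_d$ and $B_e=L_e$ for $e<d$. These schemes have integral special fibers, and the maps $f:B_e\to B_{e-1}$ are projective relative curves. By Lemma \ref{cd}(i) and proper base change,
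$$H^e(B_e,\mathcal F)=H^{e-1}(B_{e-1},R^1f_*\mathcal F)$$
for every sheaf of $\Lambda$-modules $\mathcal F$. Iterating Proposition \ref{trace} therefore gives maps
$$\tau_e:H^e(B_e,\G_{B_e}(X\times E^e))\to G(X/A).$$
For $\rho:V\to B_e$ \'etale and $y:V\to X$, let $m_y:\rho_!\nu^{\otimes e}\to\G_{B_e}(X\times E^e)$ be the map $[y]\times\iota\times\dots\times\iota$.

We claim that if $s\in V(A)$ and $V\to B_{e-1}$ is smooth along $s$, then $[y(s)]$ lies in the image of
$$\tau_e\circ m_y:H^e_c(V,\nu^{\otimes e})\to G(X/A).$$
For $e=0$ there is no condition and the claim is trivial. For $e>0$, choose a locally closed hypersurface $V'\subset V$ containing $s$ such that $\rho':V'\to B_{e-1}$ is \'etale. The diagonal copy of $V'$ is a Cartier divisor in $V\times_{B_{e-1}}V'$, proper over $V'$. Its class is a section $c$ of $R^1f_*\rho_!\nu$ over $V'$. Cup product with $c$ defines
$$\mu:\rho'_!\nu^{\otimes(e-1)}\to R^1f_*\rho_!\nu^{\otimes e}.$$
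Then $\tr\circ R^1f_*(m_y)\circ\mu=m_{y|V'}$. Indeed, this can be checked at the generic stalk. There it follows from Proposition \ref{trace}, applied to the maps $(y,e_1,\dots,e_{e-1})$ with constant $e_a\in E(R)$, and from the second formula of \eqref{projection}. The claim follows by induction.

By \eqref{steinberg}, the map $m_y$ for the projection $y:B_d\to X$ factors through $\KM_d/p$. So we have a homomorphism
$$H^d(X,\KM_d/p)\to H^d(B_d,\KM_d/p)\xrightarrow{\tau_d\circ m_y}G(X/A)\to\CH_0(X_K)/p.$$
Let $V\subset X$ be an open set meeting $X_k$, over which $B_d\to X$ is an isomorphism and which is smooth over $B_{d-1}$. The map in the claim for this $V$ factors through $H^d(X,\KM_d/p)$. Hence the image of our homomorphism contains all sections of $V$, and Lemma \ref{sections} concludes the proof.
\end{proof}

\begin{proposition}\label{coherent}
If $\ch(k)=p>0$ and $X_k$ has no forms, then $H^d(X,\KM_d/p)$ has at most $p$ elements.
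\end{proposition}
\begin{proof}
In this proof $\Omega^q$ denotes absolute differentials.

\emph{Step 1: characteristic $p$.} Here we allow $A$ to be any strictly henselian regular local $\F_p$-algebra, for instance a field. By Popescu's theorem and a limit argument we may assume that $A$ is a strict henselisation of a smooth $\F_p$-scheme. By the Bloch--Kato--Gabber theorem \cite[Thm. 2.1]{BK} and Kerz's Gersten resolution \cite{Ke09}, one has $\KM_d/p\cong\Omega^d_{X,\log}$; see \cite{Mo}. Hence there is an exact sequence \cite[0.2.4]{Il}
$$0\to\KM_d/p\to\Omega^d_X\xrightarrow{\ \mathrm{pr}-C^{-1}\ }\Omega^d_X/d\Omega^{d-1}_X\to0.$$

Serre duality and Nakayama's lemma give $H^d(X,\Omega^q_{X/A})=0$ for $q<d$. Filtering by the forms coming from $A$, we get $H^d(X,\Omega_X^{d-1})=0$ and $H^d(X,\Omega^d_X)\cong A$. In particular $H^d(X,d\Omega_X^{d-1})=0$. So $\mathrm{pr}$ is bijective on $H^d$ and surjective on $H^{d-1}$. The kernel of $\mathrm{pr}-C^{-1}$ on $H^d$ is thus of the form $\{a\in A: a=ca^p\}$, and has at most $p$ elements.

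It remains to show that $\mathrm{pr}-C^{-1}$ is surjective on $H^{d-1}$. Let $m_1,\dots,m_r$ generate $H^{d-1}(X,\Omega^d_X)$ over $A^p$. Put $n_a=\mathrm{pr}(m_a)$ and write $C^{-1}m_a=\sum_bc_{ab}n_b$ with $c_{ab}\in A^p$. For $x_a\in A^p$,
$$(\mathrm{pr}-C^{-1})\Big(\sum_ax_am_a\Big)=\sum_b\Big(x_b-\sum_ac_{ab}x_a^p\Big)n_b.$$
The coefficients on the right define an \'etale, hence surjective, endomorphism of $\mathbb G_a^r$. It is surjective on points of the strictly henselian ring $A^p$.

\emph{Step 2: mixed characteristic.} We use a variant of the filtration in \cite[Sec. 4]{BK}. By proper base change we may restrict $\KM_d/p$ to $X_k$. For $m\geq1$ let $U^m_n\subset\KM_n/p$ be generated by the symbols with first entry in $1+\pi^m\OO$. Then $U^m_d=0$ for large $m$ by Hensel's lemma. The quotient by $U^1_d$ is $\KM_{d,X_k}/p$, to which Step 1 applies. Refine the filtration by
$$U^{m,r}=U^{m+1}_d+U^m_{d-r}\cdot\{1+\pi\}^r\quad(0\leq r<d),\qquad U^{m,d}=U^{m+1}_d.$$
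We claim that, with $q=d-1-r$, the formula
\begin{equation}\label{graded}
a\,d\log b_1\wedge\dots\wedge d\log b_q\longmapsto\{1+\pi^ma,b_1,\dots,b_q\}\cdot\{1+\pi\}^r
\end{equation}
defines a surjection $\Omega^q_{X_k}\to U^{m,r}/U^{m,r+1}$. As $H^d(X_k,\Omega^q_{X_k})=0$ for $q<d$ and $H^d$ is right exact, this will finish the proof.

We compute in $K_2/p$ of a stalk $\OO$ with Dennis--Stein symbols \cite[III.5.11]{We}. They are antisymmetric, $\langle x,b\rangle=\{1-xb,b\}$ for units $b$, and
$$\langle x,b\rangle+\langle x,c\rangle=\langle x,b+c-xbc\rangle,\qquad\langle x,bc\rangle=\langle xb,c\rangle+\langle xc,b\rangle.$$
The first relation with $c=1$ shows that $\langle x,b\rangle\in U^{m+1}_2$ for $x\in\pi^{m+1}\OO$ and all $b$. Now let $x\in\pi^m\OO$. Modulo $U^{m+1}_2$ we have
$$\langle x,\pi b\rangle\equiv\langle xb,\pi\rangle,\qquad\langle x,1+\pi\rangle=\Big\langle x,\frac\pi{1-x}\Big\rangle\equiv\Big\langle\frac x{1-x},\pi\Big\rangle.$$
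So all $\langle x,\pi b\rangle$ lie in $N=U^{m+1}_2+U^m_1\cdot\{1+\pi\}$. By the first relation, $\langle x,b\rangle$ modulo $N$ depends only on $b$ modulo $\pi$ and is additive in $b$. In particular $\{1+\pi^m\OO,1+\pi\OO\}\subset N$, so \eqref{graded} is independent of the lifts.

The module $\Omega^q$ of the local ring $\OO/\pi$ is the quotient of $\OO/\pi\otimes((\OO/\pi)^\times)^{\otimes q}$ by two families of relations: alternation, and additivity of $ab\otimes b\otimes\cdots$ in $b$ \cite[Lem. 4.2]{BK}. We have just checked additivity. Alternation follows from $\{b,b\}=\{-1,b\}$, because $-1$ is a $p$-th power for odd $p$ and lies in $1+\pi\OO$ for $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}(ii)]
By Lemma \ref{sections}, $\CH_0(X_K)_0$ is generated by differences of disjoint sections. Two such sections lie on a smooth projective relative curve with geometrically connected fibers. The $A$-points of its Jacobian are $\ell$-divisible for every prime $\ell\neq\ch(k)$. If $\ch(k)=p>0$, then $\CH_0(X_K)/p=\Z/p\oplus\CH_0(X_K)_0/p$ has at most $p$ elements by (i) and Proposition \ref{coherent}.
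\end{proof}

\section{The restriction isomorphism}\label{sec:main}

We return to an arbitrary excellent henselian $A$. Let $T_j(X)_0$ be the kernel of $T_j(X)\to P_j(A)$.

\begin{theorem}\label{sufficient}
The maps $\kappa_j(X)$ and $Q_j(X)\to Q_j(S)$ are surjective, and there is an exact sequence
\begin{equation}\label{snake}
0\to\ker(Q_j(X)\to Q_j(S))\to T_j(X)_0\to\ker\kappa_j(X)\to0.
\end{equation}
If $\ch(k)=0$ or $X_k$ has no forms, then $T_j(X)_0$ is divisible. If in addition $X_K$ is geometrically $\CH_0$-trivial, then $T_j(X)_0=0$.
\end{theorem}
\begin{proof}
Choose a finite \'etale Galois extension $B/A$, with group $\Gamma$, such that $X(B)\ne\emptyset$. Then $T_j(X_B)\to P_j(B)$ is surjective. By Lemma \ref{base}(i), so is $T_j(X)\to P_j(A)$. The cokernel of $Q_j(X)\to Q_j(S)$ is killed by $|\Gamma|$, so it vanishes by Lemma \ref{base}(ii). The first assertions now follow from \eqref{fourterm} and the snake lemma.

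By Proposition \ref{moving}, a class in $T_j(X)_0$ lifts to $T_j(X_B)$. By Lemma \ref{base}(i), the image of the lift in $P_j(B)$ has the form $\sum_\sigma(\sigma-1)t_\sigma$. Lifting the $t_\sigma$ and subtracting, we see that $T_j(X_B)_0\to T_j(X)_0$ is surjective, where the source is formed over $B$. So we may assume that $f:X\to S$ has a section $s$.

Let $F$ be the fraction field of the strict henselisation of $X$ at the generic point of $X_k$, and let $\delta\in X(F)$ be the tautological point. Fix $n\geq1$. By Theorem \ref{strict}(ii),
$$[\delta]-[s]=n\beta\qquad\text{for some }\beta\in\CH_0(X_F)_0.$$
This identity spreads out to $\CH^d(V_K\times X_K)=\Hom(M(V_K),M(X_K))$, for some connected \'etale $\rho:V\to X$ with $V_k\neq\emptyset$. Applying $\Theta$, we obtain
$$\rho_*-s_*f_*\rho_*=n\beta_*:T_j(V)\to T_j(X),\qquad f_*\beta_*=0.$$
Let $c\in T_j(X)_0$. By Proposition \ref{moving} we can write $c=\rho_*c'$, and then $c=n\beta_*c'$. Thus $T_j(X)_0$ is divisible.

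If $X_K$ is geometrically $\CH_0$-trivial, then $\CH_0(X_F)_0$ has finite exponent by the decomposition of the diagonal \cite{BS}, \cite[Prop. 11]{CT05}. Being divisible, it is zero. We may then take $\beta=0$, and get $c=0$.
\end{proof}

The next theorem gives the converse, and shows that a single cycle over a single extension decides the question. Using differential forms to detect zero-cycles goes back to Mumford, and in characteristic $p$ to Totaro \cite{To}.

\begin{theorem}\label{necessary}
There are an extension $A'$ of $A$ and a class $z\in\ker\kappa_0(X_{A'})$ with the following properties.
\begin{enumerate}
\item If $z=0$, then $X_K$ is geometrically $\CH_0$-trivial.
\item If $z\in\ch(k)\cdot\CH^d(X_{A'})$, then $X_k$ has no forms.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A_1=A[\varpi]/(\varpi^2-\pi)$. Let $U\subset X$ be an open set meeting $X_k$, with \'etale coordinates $t_1,\dots,t_d$, and let $v_1,\dots,v_d$ be the coordinates of $\mathbb A^d$. Let $A'$ be the henselisation of $U_{A_1}\times\mathbb A^d$ at the generic point of its special fiber. Let $s\in X(A')$ be the projection. Let $s'\in X(A')$ be the section with the same reduction and with coordinates $t_a+\varpi v_a$. Put $z=[s']-[s]$.

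(i) The pair $(s,s')$ dominates $X_K\times X_K$, and the fraction field of $A'$ is algebraic over the function field of this product. If $z=0$, the difference of two independent generic points is therefore killed by some $N\geq1$. By specialisation, $N$ kills $\CH_0(X_\Omega)_0$ for every algebraically closed $\Omega\supset K$. This group is divisible, hence zero.

(ii) For $Y$ smooth over $A_1$ there is a cycle class
$$\CH^d(Y)\to H^d_{\rm Zar}(Y,\mathcal H^d(\Z(d)))\xrightarrow{d\log}H^d(Y,\Omega^d_{Y/A_1}).$$
The first map is the edge map given by (M2). For the second, a section of $\mathcal H^d(\Z(d))$ gives an element of $K^M_d$ of the function field with trivial tame symbols. Its $d\log$ is regular in codimension one, hence regular. The class with supports of a subscheme smooth over $A_1$ is, up to a fixed sign, its usual Hodge class. This can be checked on the generic fiber, since the local cohomology group has no $\varpi$-torsion. By a limit argument the same construction applies to $Y=X_{A'}$.

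Let $\omega\in H^0(X_k,\Omega^q_{X_k/k})$ with $q>0$, and let a bar denote reduction modulo $\pi$. Then $X_{\bar A'}=X_k\times_k\Spec\bar A'$. Reduce the cycle class modulo $\pi$, multiply by $\omega$, and apply the trace $H^d(X_k,\Omega^d_{X_k/k})\to k$. This gives a homomorphism
$$\CH^d(X_{A'})\to\Omega^q_{\bar A'/\bar A_1}$$
to a $k$-vector space, which sends $z$ to $\pm(s'^*\omega-s^*\omega)$. The target is a free $\bar A'$-module on the monomials in the $dt_a$ and $dv_a$. Write $\omega=\sum_I\omega_I\,dt_I$. For $a\in I$, the coefficient of $dv_a\wedge dt_{I\setminus\{a\}}$ in $s'^*\omega-s^*\omega$ is $\pm\varpi\omega_I$. The hypothesis forces all these coefficients to vanish, so $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (c) and (c$'$) are stable under extension of $A$. So Theorem \ref{sufficient} gives surjectivity and the implications (c)$\Rightarrow$(b) and (c$'$)$\Rightarrow$(b$'$). The implications (b)$\Rightarrow$(a) and (b$'$)$\Rightarrow$(a$'$) are trivial. Theorem \ref{necessary} gives (a)$\Rightarrow$(c) and (a$'$)$\Rightarrow$(c$'$).
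\end{proof}

\begin{corollary}\label{consequences}
Assume that $X_K$ is geometrically $\CH_0$-trivial and that $X_k$ has no forms. Let $j\geq0$.
\begin{enumerate}
\item The maps $\CH_0(X_k)\leftarrow\CH^d(X)\to\CH_0(X_K)$ are isomorphisms.
\item Restriction induces $\CH^{d+j}(X,j)_0\cong\CH^{d+j}(X_k,j)_0$.
\item If $\deg:\CH_0(X_{k'})\to\Z$ is bijective for all finite $k'/k$, then $\CH^{d+j}(X,j)\cong\CH^j(A,j)$.
\item Let $\Spec B\subset X$ be finite \'etale over $S$ with unique closed point $x$. A class in $\CH^{d+j}(X,j)$ whose support meets $X_k$ only in $x$ comes from $\CH^j(B,j)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), the right map is surjective, and the isomorphism $\kappa_0$ factors through it by specialisation. Part (ii) follows at once from the bijectivity of $\kappa_j$. In (iii), the projection formula shows that multiplication by the class of degree one is a surjection $K^M_j(k)\to\CH^{d+j}(X_k,j)$. So it is inverse to push-forward, and we apply the bijectivity of $\kappa_j$. In (iv), subtract a class from $B$ to make the restriction to $X_k$ zero. The remainder comes from $T_j(X)\cong P_j(A)$, and $P_j(B)\to P_j(A)$ is surjective by Lemma \ref{base}.
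\end{proof}

\begin{remark}
Parts (iv) and (iii) correspond to parts (ii) and (iii) of \cite[Thm. 1.1]{Lu22}. In (iv), ``\'etale'' cannot be weakened to ``transversal'', so the former statement should be restricted to points with separable residue field. To see this, take $k=\F_2(a)$, $A=k[[\pi]]$, $X=\PP^1_A$, $j=1$ and $x=\{t^2=a\}$. For a transversal $\Spec B$ through $x$, the trace of $k(x)/k$ is zero, so $N(B^\times)\cap(1+\pi A)\subset1+\pi^2A$. On the curve $(t^2+a)^2=\pi t$, however, $w=t(t^2+a)$ has minimal equation $w(w+\pi)^3=\pi^2a^3$. Hence the unit $1+w$ has norm $1+\pi$ modulo $\pi^2$.
\end{remark}

\begin{example}\label{examples}
Let $X$ be a family of Enriques surfaces with $\ch(K)=0$. Then $X_K$ is geometrically $\CH_0$-trivial \cite{BKL}, and $X_k$ has no forms exactly when $\ch(k)\neq2$ \cite[II.7.3]{Il}. So the restriction isomorphism holds over all extensions of $A$ if and only if $\ch(k)\ne2$.

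Smooth Fano varieties are rationally chain connected, so for a family of them only the condition on forms remains. It is not automatic: the Fano fourfold of Waldron and Witaszek \cite{WW} carries a nonzero one-form.
\end{example}

\section{Higher degrees}\label{sec:higher}

L\"uders asks whether $\CH^d(X,n)\to\CH^d(X_k,n)$ is surjective for all $n$ when $X_k$ is separably rationally connected \cite[Question 5.1]{Lu22}. We extend the known case $n=1$ and show that the answer is negative for $n=2$.

\begin{theorem}\label{nextdegree}
If $X_K$ is geometrically $\CH_0$-trivial and $X_k$ has no forms, then $Q_j(X)\cong Q_j(S)$ for all $j\geq0$. These groups vanish if $j\leq1$ or if $A$ contains a field.
\end{theorem}
\begin{proof}
The isomorphism follows from Theorem \ref{sufficient}. The vanishing follows from $\CH^0(k,1)=\CH^1(k,2)=0$ and from Lemma \ref{base}(ii).
\end{proof}

\begin{theorem}\label{counterexample}
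Let $k=\Q(a)$ and $A=k[[\pi]]$. There is a smooth projective relative curve $\mathcal C\subset\PP^3_A$ such that, for the blow-up $X$ of $\PP^3_A$ along $\mathcal C$, the map $\CH^3(X,2)\to\CH^3(X_k,2)$ is not surjective.
\end{theorem}
\begin{proof}
Every smooth projective relative curve $\mathcal C$ over $A$ embeds in $\PP^3_A$. By the blow-up formula, it suffices to find one, with special fiber $C$, for which $\CH^2(\mathcal C,2)\to\CH^2(C,2)$ is not surjective. We use an infinitesimal obstruction, in the spirit of Green and Griffiths \cite{GG}.

Let $C_1$ be the smooth projective $k$-curve given by $x+x^{-1}+y+y^{-1}=a$. Its function field is $\Q(x,y)$. At a zero or pole of $x$ or $y$, one of the functions $x^{\pm1}/y^{\pm1}$ takes the value $-1$. So all tame symbols of $\{x,y\}$ are $\pm1$, and $2\{x,y\}$ extends to $\CH^2(C_1,2)$. Let $C_0$ be an elliptic curve over $\Q$, and let $C$ be a smooth hyperplane section of $C_1\times_kC_{0,k}$. It is geometrically connected and dominates both factors. Let $\xi\in\CH^2(C,2)$ be the pull-back of the class above. Then
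$$d\log\xi=\omega\wedge da\in H^0(C,\Omega^2_{C/\Q})\qquad\text{with }0\ne\omega\in H^0(C,\Omega^1_{C/k}).$$
The invariant form of $C_0$ gives $\eta\in H^0(C,\Omega^1_{C/\Q})$ with nonzero image $\bar\eta$ in $H^0(C,\Omega^1_{C/k})$. By Serre duality there is $\beta\in H^1(C,T_{C/k})$ which pairs nontrivially with the quadratic differential $\omega\bar\eta$. Let $\mathcal C/A$ be a deformation of $C$ with Kodaira--Spencer class $\beta$.

Suppose that $\xi$ lifts to $\mathcal C$. Then $d\log\xi$ lifts to a global section of the middle term of
$$0\to d\pi\wedge\Omega^1_{C/\Q}\to\Omega^2_{\mathcal C/\Q}|_C\to\Omega^2_{C/\Q}\to0.$$
The boundary map of this sequence is contraction with $\beta$. So $(\beta\lrcorner\,\omega)\,da=0$ in $H^1(C,\Omega^1_{C/\Q})$. Multiplying by $\eta$ gives $\langle\beta,\omega\bar\eta\rangle\,da=0$ in $H^1(C,\Omega^2_{C/\Q})\cong k\,da$. This contradicts the choice of $\beta$.
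\end{proof}

\begin{thebibliography}{99}\small
\bibitem{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3}, Lecture Notes in Math. 305, 1973.
\bibitem{BKL} S. Bloch, A. Kas, D. Lieberman, Zero cycles on surfaces with $p_g=0$, \emph{Compositio Math.} 33 (1976).
\bibitem{BK} S. Bloch, K. Kato, $p$-adic \'etale cohomology, \emph{Publ. Math. IH\'ES} 63 (1986).
\bibitem{BS} S. Bloch, V. Srinivas, Remarks on correspondences and algebraic cycles, \emph{Amer. J. Math.} 105 (1983).
\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem{BN} M. Bright, R. Newton, Evaluating the wild Brauer group, arXiv:2009.03282.
\bibitem{CT05} J.-L. Colliot-Th\'el\`ene, Un th\'eor\`eme de finitude pour le groupe de Chow des z\'ero-cycles d'un groupe alg\'ebrique lin\'eaire sur un corps $p$-adique, \emph{Invent. Math.} 159 (2005).
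\bibitem{COP} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, R. Parimala, Quadratic forms over fraction fields of two-dimensional Henselian rings and Brauer groups of related schemes, in \emph{Algebra, arithmetic and geometry (Mumbai, 2000)}, 2002.
\bibitem{DFJK} F. D\'eglise, J. Fasel, F. Jin, A. Khan, On the rational motivic homotopy category, \emph{J. \'Ec. polytech. Math.} 8 (2021).
\bibitem{DJK} F. D\'eglise, F. Jin, A. Khan, Fundamental classes in motivic homotopy theory, \emph{J. Eur. Math. Soc.} 23 (2021).
\bibitem{De80} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).
\bibitem{EW16} H. Esnault, O. Wittenberg, On the cycle class map for zero-cycles over local fields, with an appendix by S. Bloch, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{GH} E. Gazaki, T. Hiranouchi, Divisibility results for zero-cycles, arXiv:2004.05255.
\bibitem{Ge04} T. Geisser, Motivic cohomology over Dedekind rings, \emph{Math. Z.} 248 (2004).
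\bibitem{GL} T. Geisser, M. Levine, The K-theory of fields in characteristic $p$, \emph{Invent. Math.} 139 (2000).
\bibitem{GS} P. Gille, T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Univ. Press, 2006.
\bibitem{GG} M. Green, P. Griffiths, The regulator map for a general curve, \emph{Contemp. Math.} 312 (2002).
\bibitem{Gr68} A. Grothendieck, Le groupe de Brauer III, in \emph{Dix expos\'es sur la cohomologie des sch\'emas}, 1968.
\bibitem{Il} L. Illusie, Complexe de de Rham--Witt et cohomologie cristalline, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 12 (1979).
\bibitem{dJ} A. J. de Jong, A result of Gabber; see also Chapter 4 of J.-L. Colliot-Th\'el\`ene, A. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.
\bibitem{Ke09} M. Kerz, The Gersten conjecture for Milnor K-theory, \emph{Invent. Math.} 175 (2009).
\bibitem{KEW16} M. Kerz, H. Esnault, O. Wittenberg, A restriction isomorphism for cycles of relative dimension zero, \emph{Camb. J. Math.} 4 (2016).
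\bibitem{Ko96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{Ko04} J. Koll\'ar, Specialization of zero cycles, \emph{Publ. RIMS} 40 (2004).
\bibitem{Le01} M. Levine, Techniques of localization in the theory of algebraic cycles, \emph{J. Algebraic Geom.} 10 (2001).
\bibitem{Lu17} M. L\"uders, A restriction isomorphism for zero-cycles with coefficients in Milnor K-theory, arXiv:1706.10222.
\bibitem{Lu22} M. L\"uders, Zero-cycles in families of rationally connected varieties, arXiv:2211.04300.
\bibitem{Mo} M. Morrow, K-theory and logarithmic Hodge--Witt sheaves of formal schemes in characteristic $p$, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019).
\bibitem{RS} W. Raskind, M. Spiess, Milnor K-groups and zero-cycles on products of curves over $p$-adic fields, \emph{Compositio Math.} 121 (2000).
\bibitem{SS10} S. Saito, K. Sato, A finiteness theorem for zero-cycles over $p$-adic fields, \emph{Ann. of Math.} 172 (2010).
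\bibitem{Sp} M. Spitzweck, A commutative $\PP^1$-spectrum representing motivic cohomology over Dedekind domains, \emph{M\'em. Soc. Math. Fr.} 157 (2018).
\bibitem{To} B. Totaro, Hypersurfaces that are not stably rational, \emph{J. Amer. Math. Soc.} 29 (2016).
\bibitem{Vo03} V. Voevodsky, Motivic cohomology with $\Z/2$-coefficients, \emph{Publ. Math. IH\'ES} 98 (2003).
\bibitem{WW} J. Waldron, J. Witaszek, An irregular smooth Fano fourfold in positive characteristic, arXiv:2609.29924.
\bibitem{We} C. Weibel, \emph{The K-book}, Amer. Math. Soc., 2013.
\end{thebibliography}
\end{document}
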